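\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\rp{\mathbb{RP}}
\def\la{\lambda}
\def\eps{\varepsilon}

\title{On Hermite barriers and the parquet theorem\\ for the model of Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase of a periodically driven overdamped Josephson junction obeys the equation $\omega\theta'=\cos\theta+B+A\cos\tau$. A.~Glutsyuk has shown that as $\omega\to0$, its phase-lock areas, magnified by $\omega^{-1}$ about the point $(B,A)=(0,1)$, tend to a parquet of squares, half-strips and a sector, and that their constrictions tend to the vertices of the parquet. We give a short self-contained proof of both statements. It rests on one observation: a rational solution of the Riccati--Hermite equation, multiplied by a constant close to one, is a strict barrier for the whole passage through a self-intersection of the slow curve. The same barriers prove Glutsyuk's extension to general slow-fast systems on the torus, without its monotonicity assumption.
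\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The RSJ model and its limit parquet. Main result}

The RSJ model of the overdamped Josephson junction is the family of equations
\begin{equation}\label{rsj}
\omega\frac{d\theta}{d\tau}=\cos\theta+B+A\cos\tau,\qquad \omega>0,
\end{equation}
on the torus $\rr^2/2\pi\zz^2$. Its {\it rotation number} $\rho=\lim_{\tau\to+\infty}\theta(\tau)/\tau$ is the same for all real-valued solutions. For fixed $\omega$, a level set $L_r(\omega)=\{\rho=r\}$ with non-empty interior is called a {\it phase-lock area}. The following facts are known. We list them as background and do not use them in the proofs.

1) Only integer values of $r$ give phase-lock areas \cite{bkt}.

2) The area $L_r$ is bounded by two curves \cite{kr}. They are given by the condition $\theta(2\pi)=\theta(0)+2\pi r$ for the solutions with $\theta(0)=0$ and $\theta(0)=\pi$ respectively.

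3) Away from the axis $A=0$, these curves meet only on the line $B=r\omega$ \cite{bg}.

\begin{definition}
A {\it constriction} of $L_r$ is a parameter value with $A\neq0$ for which both solutions in 2) satisfy $\theta(2\pi)=\theta(0)+2\pi r$.
\end{definition}

V.~M.~Buchstaber asked for the asymptotics of the phase-lock areas as $\omega\to0$. Near $(B,A)=(0,1)$ the answer was found by A.~Glutsyuk \cite{g}. Put
$$B=\ell\omega,\qquad A=1+u\omega,\qquad c_\pm=u\pm\ell,$$
and regard $L_r(\omega)$ as a subset of the plane with coordinates $(c_+,c_-)$. Set
$$e_n=2n+1\ \text{ for } n\geq0,\qquad e_n=-\infty\ \text{ for } n<0,\qquad Z_m=(e_{m-1},e_m)\ \text{ for } m\ge0.$$
The parquet consists of the {\it cells} $Z_m\times Z_k$, $m,k\geq0$. The {\it label} of such a cell is $m-k$, and $L_r^0$ is the union of the cells with label $r$. The vertices of $L_r^0$ on the line $\ell=r$ are the points $(e_m,e_k)$ with $m,k\geq0$ and $m-k=r$.

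We say that closed sets $M_\omega$ in a parameter domain $U$ {\it converge} to $M$ if $M_\omega\cup\{\infty\}\to M\cup\{\infty\}$ in the Hausdorff metric of the one-point compactification of $U$, and the same holds for the closures of their complements.\footnote{In \cite{g} one takes closures in the compactification instead of adjoining $\infty$. This makes no difference for non-compact limit sets, as in Theorem \ref{t1}. In Theorem \ref{t2} the limit sets have the form $\Sigma^{-1}(K)$ with $K$ connected and unbounded. They too are non-compact unless empty, since otherwise $K\cap\Sigma(U)$ would be a non-empty compact open subset of $K$.}

\begin{theorem}[Glutsyuk \cite{g}]\label{t1}
Let $r\in\zz$ and $\omega\to0$.

1) The phase-lock area $L_r(\omega)$ converges to $\overline{L_r^0}$.

2) The limit points in $\rr^2$ of constrictions of $L_r(\omega)$ are precisely the vertices of $L_r^0$ on the line $\ell=r$. Each neighborhood of such a vertex contains a constriction of $L_r(\omega)$ for all small $\omega$.
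\end{theorem}

Our purpose is to give a short proof of this theorem.

\begin{remark}
According to \cite{g}, the asymptotics of the lowest constriction of $L_0$ goes back to M.~J.~Renne and D.~Polder \cite{rp}. Slow-fast methods were applied to (\ref{rsj}) in \cite{krs}. A.~Alexandrov \cite{a} studied small $\omega$ by the WKB method and interpreted constrictions as simultaneous resonances of two wells. This agrees with the mechanism in Subsection 2.4.
\end{remark}

\subsection{Extension to slow-fast systems on the torus}

Consider a family
\begin{equation}\label{gen}
\omega\frac{d\theta}{d\tau}=f_{s,\omega}(\theta,\tau),
\end{equation}
where $s$ ranges over a connected open set $U$ in a Euclidean space, and $f$ is $C^2$ in all variables and $2\pi$-periodic in $\theta$ and $\tau$. We call the circles $\tau=\mathrm{const}$ {\it levels}. Assume that for each $s$ the slow curve $C_s=\{f_{s,0}=0\}$ has the following properties.

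(i) It contains exactly two critical points of $f_{s,0}$. They are non-degenerate saddles $z$, $w$, the same for all $s$, and $f_{\theta\theta}(z)>0>f_{\theta\theta}(w)$.

(ii) The levels of $z$ and $w$ contain no other points of $C_s$.

(iii) It is tangent to the levels at finitely many points, called {\it folds}. They lie on distinct levels and are local extrema of $\tau$ on $C_s$.

\noindent Assume also that for at least one $s$

(iv) the curve $C_s$ meets every level.

Under (iv) each level of a fold also contains a simple zero of $f_{s,0}$, since otherwise the nearby levels on one side would miss $C_s$. So one can define the {\it singular orbit} as follows. Start at $z$ and follow upwards the branch of $C_s$ on which $f_\theta<0$. When it ends at a fold, move along the level in the direction given by the sign of $f_{s,0}$ to the next zero. There $f_\theta<0$ again, and we continue. The resulting curve passes through $w$ and returns to $z$, after one turn in $\tau$ and some number $d$ of turns in $\theta$.

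Let $c_+(s)$ and $c_-(s)$ be the values at $z$ and $w$, for $\omega=0$, of the expression
$$\frac{f_{\theta\tau}+f_\omega f_{\theta\theta}}{\sqrt{f_{\theta\tau}^2-f_{\theta\theta}f_{\tau\tau}}},$$
where subscripts denote partial derivatives. Set $\Sigma=(c_+,c_-):U\to\rr^2$. For (\ref{rsj}) one has $d=0$ and $c_\pm=u\pm\ell$.

\begin{theorem}\label{t2}
Condition (iv) holds for all $s$, and $d$ does not depend on $s$. If $\Sigma$ is an open map, for example a submersion, then for every $r\in\zz$ the set $\{\rho=d+r\}\subset U$ converges to $\Sigma^{-1}(\overline{L_r^0})$ as $\omega\to0$. If this limit is non-empty, the set is a phase-lock area for all small $\omega$.
\end{theorem}

This is the generalization given in \cite{g}, where it is assumed in addition that $d=0$, that $f$ is $C^3$, and that $f$ is monotone in one of the parameters.

\begin{remark}
In \cite{g} the normalization is offered in two forms. One is $d=0$. The other asks for a closed path in $C_s$, homotopic to the $\tau$-circle, that passes through $z$ and $w$ along stable branches. The second form implies (iv), so Theorem \ref{t2} covers it. It gives $d=0$ when the path is a graph over the $\tau$-circle, but not always, and then the shift by $d$ is necessary. For example, deform (\ref{rsj}) by an isotopy so that between the levels of $z$ and $w$ the band $\{f>0\}$ is bent like the letter N. The path keeps its homotopy class. The singular orbit climbs the first stroke, crosses the upper bend, and falls from its top to the left, onto the third stroke shifted by $-2\pi$. Thus $d=-1$.
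\end{remark}

\subsection{Plan of proof. Relation to earlier work}

Near a self-intersection of the slow curve, rescaling by $\sqrt\omega$ leads to the equation $x'=x^2-y^2+c$. For $c=e_n$ it has a rational solution built from the Hermite polynomial $H_n$. This local model and the role of the values $e_n$ are taken from \cite{g}, which credits them to J.-L.~Callot \cite{c}.

The proof in \cite{g} follows the true orbit. It constructs the stable solution of the model for every $c$ and counts its poles. It then matches the orbit with this solution on entering the rescaled region, between successive turns around the circle, and on leaving the region. For Statement 2) it also uses the M\"obius property of the Poincar\'e map and a lemma from \cite{bg}.

We only bound the orbit, and use only the rational solutions. Multiplied by a constant $\la\neq1$, such a solution fails to satisfy the model by a definite multiple of $1+x^2+y^2$. This margin absorbs the error of the model on the whole $\theta$-circle and on a $\tau$-interval independent of $\omega$, so no matching is needed (Subsection 2.2). By the symmetries of (\ref{rsj}), both statements of Theorem \ref{t1} then become statements about the signs of two continuous functions (Subsections 2.3 and 2.4). Theorem \ref{t2} needs in addition a choice of coordinate on the circle and a lemma on folds (Subsection 2.5).

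The general tools are classical. Barriers are standard in problems with exchange of stability \cite{bns}, and our comparison is in the spirit of Sturm's. Lemmas \ref{drift} and \ref{folds} are weak forms of results of Tikhonov and Pontryagin, see \cite{mr}. The use of the symmetry $(\theta,\tau)\mapsto(-\theta,-\tau)$ comes from \cite{kr}. Beyond elementary facts on scalar equations, we use two results without proof.

(H) The polynomial $H_n$ has degree $n$, the parity of $n$, and $n$ simple real zeros, and $H_n''-2yH_n'+2nH_n=0$ \cite{sz}.

(PM) The Poincar\'e--Miranda theorem \cite{ku}: two continuous functions on a rectangle have a common zero if the first has constant opposite signs on the left and right sides, and the second on the lower and upper sides.

\section{Proofs}

Fix a parameter value $s_*$ and an arbitrary sequence $(s,\omega)\to(s_*,0)$ with $\omega>0$. Write $f_*=f_{s_*,0}$. By a solution we mean one solution of (\ref{gen}) for each term of the sequence. Limits, the symbol $o(1)$ and the word ``eventually'' refer to this sequence. Since the sequence is arbitrary, each conclusion is uniform on compact sets of parameters $s_*$ satisfying its hypotheses.

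\subsection{Barriers. Drift along a stable branch}

A $C^1$ function $\beta(\tau)$ is a {\it lower barrier} if $\omega\beta'<f_{s,\omega}(\beta,\tau)$. A solution that is $\geq\beta$ at some moment remains so afterwards. {\it Upper barriers} are defined by the opposite inequality.

A {\it stable branch} is a $C^1$ function $\sigma(\tau)$ on whose graph $f_*=0$ and $\partial_\theta f_*<0$. The {\it basin} of $\sigma(\tau)$ is the open interval between the two zeros of $f_*(\cdot,\tau)$ adjacent to $\sigma(\tau)$.

\begin{lemma}\label{drift}
Let $\sigma$ be a stable branch on $[\tau_1,\tau_2]$, $\tau_1<\tau_2$, and let $q$ lie in the basin of $\sigma(\tau_1)$. If a solution satisfies $\theta(\tau_1)\geq q-o(1)$, then $\theta(\tau_2)\geq\sigma(\tau_2)-o(1)$. If $\theta(\tau_1)\leq q+o(1)$, then $\theta(\tau_2)\leq\sigma(\tau_2)+o(1)$.
\end{lemma}

\begin{proof}
The two claims are symmetric, and we prove the first. Decreasing $q$ within the basin, we may assume that $q<\sigma(\tau_1)$ and that eventually $\theta(\tau_1)\geq q$. For small $\eps>0$ the open set $\{f_*>0\}$ contains the segment $[q,\sigma(\tau_1)-\eps]\times\{\tau_1\}$ and the graph of $\sigma-\eps$. Hence for large $N$ it contains the graph of
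$$\beta(\tau)=\sigma(\tau)-\eps-(\sigma(\tau_1)-\eps-q)e^{-N(\tau-\tau_1)},$$
and $\beta(\tau_2)>\sigma(\tau_2)-2\eps$. This function does not depend on $(s,\omega)$, so eventually it is a lower barrier. As $\beta(\tau_1)=q$, the claim follows.
\end{proof}

\subsection{Hermite barriers. Passage through a self-intersection}

\begin{definition}\label{cross}
The origin is a {\it Riccati crossing of index $c$} if the following conditions hold.

(a) One has $f_*(\theta,0)>0$ for $\theta\notin2\pi\zz$. For some $T>0$ and all $0<|\tau|\leq T$, the function $f_*(\cdot,\tau)$ has exactly two zeros modulo $2\pi$, both simple: $-\pi<\sigma(\tau)<\hat\sigma(\tau)<\pi$.

(b) There are $b>0$ and an orientation-preserving $C^1$ diffeomorphism $v:\rr/2\pi\zz\to\rp^1$, with $v(0)=0$ and $v(\pi)=\infty$, that brings (\ref{gen}) to the form
\begin{equation}\label{ric}
\omega\frac{dv}{d\tau}=v^2-b^2\tau^2+bc\,\omega+R.
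\end{equation}
Here $R=o(v^2+\tau^2+\omega)$ as $(\tau,s,\omega)\to(0,s_*,0)$, $\omega\geq0$, uniformly in $v\in\rr$.
\end{definition}

By (a), the branch $\sigma$ is stable, with basin $(\hat\sigma-2\pi,\hat\sigma)$. Formula (\ref{ric}) with $\omega=0$ gives
\begin{equation}\label{zeros}
v(\sigma(\tau))\sim-b|\tau|,\qquad v(\hat\sigma(\tau))\sim b|\tau|\qquad\text{as }\tau\to0.
\end{equation}

\begin{example}\label{ex}
After a shift of $\theta$ by $\pi$, equation (\ref{rsj}) reads
\begin{equation}\label{shift}
\omega\theta'=p(\tau)-\cos\theta,\qquad p(\tau)=\ell\omega+(1+u\omega)\cos\tau.
\end{equation}
Here $s=(\ell,u)$. Condition (a) holds with $T=\frac\pi2$, $\sigma=-|\tau|$ and $\hat\sigma=|\tau|$. For $v=\tan\frac\theta2$ we get
$$\omega v'=\frac{p+1}2\,v^2+\frac{p-1}2,\qquad p=1-\frac{\tau^2}2+c_+\omega+o(\tau^2+\omega).$$
So the origin is a Riccati crossing of index $c_+(s_*)$, with $b=\frac12$.
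\end{example}

\begin{lemma}[Main Lemma]\label{main}
Let the origin be a Riccati crossing of index $c$, and let $n\geq-1$. Let $\theta$ be a solution such that either $\theta(0)=\pi n$, or $\theta(-T)$ is a point of the basin of $\sigma(-T)$ independent of $(s,\omega)$. Then
\begin{align*}
c>e_n\quad&\Longrightarrow\quad\theta(T)\geq\sigma(T)+2\pi(n+1)-o(1),\\
c<e_n\quad&\Longrightarrow\quad\theta(T)\leq\sigma(T)+2\pi n+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Let first $n\geq0$. By (H), the function $X(y)=y-H_n'(y)/H_n(y)$ is odd and satisfies $X'=X^2-y^2+e_n$. It has $n$ real poles, and at each of them it passes from $+\infty$ to $-\infty$. Choose $\la>0$ close to $1$ so that $\la-1$ and $c-\la e_n$ both have the sign of $c-e_n$. Put
$$V(\tau)=\la hX(b\tau/h),\qquad h=\sqrt{b\omega}.$$
Then $\omega V'=\la^{-1}V^2-\la b^2\tau^2+\la e_nb\omega$. Hence the right-hand side of (\ref{ric}) at $v=V$, minus $\omega V'$, equals
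\begin{equation}\label{defect}
(1-\la^{-1})V^2+(\la-1)b^2\tau^2+(c-\la e_n)b\omega+R.
\end{equation}
All three coefficients have the sign of $c-e_n$. By (b), for every small enough fixed $a\in(0,T)$, eventually $|R|$ is at most half the modulus of the sum of the three other terms on $[-a,a]$. So (\ref{defect}) has the sign of $c-e_n$ there. In the chart $-1/v$ the expression (\ref{defect}) is divided by $V^2$, so the strict sign persists at the poles of $V$.

Let $\beta$ be the continuous real-valued function with $v(\beta)=V$ and $\beta(0)=\pi n$. It exists because $V(0)=0$ for even $n$ and $V(0)=\infty$ for odd $n$. We have shown that on $[-a,a]$ it is a lower barrier if $c>e_n$, and an upper barrier if $c<e_n$. The $n$ poles of $V$ are symmetric about $0$ and tend to $0$. At each of them $\beta$ increases through an odd multiple of $\pi$. Also $V(\pm a)\to\pm\la ba$. Therefore
$$\beta(-a)\to q_-,\qquad\beta(a)\to q_++2\pi n,\qquad\text{where } q_\pm\in(-\pi,\pi),\quad v(q_\pm)=\pm\la ba.$$
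If the initial condition is given at $-T$, then $\theta(-a)\to\sigma(-a)$ by Lemma \ref{drift}.

Let $c>e_n$, so that $\la>1$. By (\ref{zeros}), for small $a$ we have $q_-<\sigma(-a)$ and $q_+>\hat\sigma(a)$. Thus eventually $\theta\geq\beta$ at $\tau=0$ or at $\tau=-a$, and so $\theta(a)\geq q_++2\pi n-o(1)$. The point $q_++2\pi n$ lies in the basin of $\sigma(a)+2\pi(n+1)$. Lemma \ref{drift} on $[a,T]$ gives the claim.

Let $c<e_n$, so that $\la<1$. Now $q_->\sigma(-a)$ and $q_+<\hat\sigma(a)$. Hence $\theta(a)\leq q_++2\pi n+o(1)$, and $q_++2\pi n$ lies in the basin of $\sigma(a)+2\pi n$. Lemma \ref{drift} applies again.

For $n=-1$ use $\beta\equiv-\pi$. It is a lower barrier on $[-a,a]$ by (a), it is less than $\sigma(-a)$, and it lies in the basin of $\sigma(a)$.
\end{proof}

\subsection{Two shooting functions. Proof of Statement 1) of Theorem \ref{t1}}

We work with (\ref{shift}); the shift by $\pi$ changes neither $\rho$ nor the constrictions. For $n\in\zz$ let $\theta_n$ be the solution with $\theta_n(0)=-\pi n$, and put
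$$P_n=\theta_n(\tfrac\pi2)-\tfrac\pi2,\qquad\text{so that}\quad P_{n+2}=P_n-2\pi.$$
Apply the Main Lemma and Example \ref{ex} to $\theta_n+2\pi n$. With $c_+$ evaluated at $s_*$, we get
\begin{equation}\label{P1}
c_+>e_n\ \Longrightarrow\ P_n\geq\pi-o(1),\qquad c_+<e_n\ \Longrightarrow\ P_n\leq-\pi+o(1).
\end{equation}
This holds for $n<-1$ as well, since then $P_n>P_{-1}$. Taking $n=m-1$ and $n=m+1$ gives
\begin{equation}\label{P2}
e_{m-1}<c_+<e_{m+1}\ \Longrightarrow\ P_{m-1}\to\pi.
\end{equation}
Let $Q_n$ be the quantity $P_n$ computed for the parameters $(-\ell,u)$. It satisfies (\ref{P1}) and (\ref{P2}) with $c_-$ in place of $c_+$.

\begin{proposition}\label{shoot}
Let $m,k\in\zz$ and $r=m-k$. Put
$$D=P_m-Q_{k-1}+\pi,\qquad E=P_{m-1}-Q_k-\pi.$$
If $D\leq0$, then $\rho\leq r$. If $E\geq0$, then $\rho\geq r$. A point with $A\neq0$ is a constriction of $L_r$ if and only if $D=E=0$.
\end{proposition}

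\begin{proof}
The right-hand side of (\ref{shift}) is even in $\tau$ and in $\theta+\pi n$. So $\theta_n+\pi n$ is an odd function, and
$$\delta_n:=\theta_n(\pi)-\theta_n(-\pi)-2\pi r=2\bigl(\theta_n(\pi)+\pi(n-r)\bigr).$$
The function $\theta_n(\pi-\tau)+\pi$ solves (\ref{shift}) with the parameters $(-\ell,u)$. Subtract from it the solution of the same equation with initial value $-\pi(n-r-1)$. The difference equals $\delta_n/2$ at $\tau=0$ and $P_n-Q_{n-r-1}+\pi$ at $\tau=\frac\pi2$. The sign of a difference of two solutions is constant. Hence $\delta_m$ has the sign of $D$, and $\delta_{m+1}$ has the sign of $E$.

Since the period map is increasing and commutes with the shift by $2\pi$, the inequality $\delta_n\leq0$ implies $\rho\leq r$, and $\delta_n\geq0$ implies $\rho\geq r$. Finally, $\delta_n=0$ means that $\theta_n(\tau+2\pi)\equiv\theta_n(\tau)+2\pi r$. So constrictions are given by $\delta_m=\delta_{m+1}=0$.
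\end{proof}

\begin{proof}[Proof of Statement 1)]
By (\ref{P1}) and Proposition \ref{shoot}, for $m,k\geq0$ we have eventually
\begin{equation}\label{rot}
\begin{aligned}
\rho&\geq m-k\quad\text{if } c_+>e_{m-1}\text{ and } c_-<e_k,\\
\rho&\leq m-k\quad\text{if } c_+<e_m\text{ and } c_->e_{k-1}.
\end{aligned}
\end{equation}
The cells whose closures contain $(c_+,c_-)$ are the $Z_m\times Z_k$ with $m_1\leq m\leq m_2$ and $k_1\leq k\leq k_2$, for some $m_i$, $k_i$. Here $e_{m_1-1}<c_+<e_{m_2}$ and $e_{k_1-1}<c_-<e_{k_2}$. So (\ref{rot}) gives $m_1-k_2\leq\rho\leq m_2-k_1$. Every integer in this range is the label of one of these cells.

Consequently, for small $\omega$ the set $L_r(\omega)$ contains any given compact subset of $L_r^0$ and misses any given compact subset of $\rr^2\setminus\overline{L_r^0}$. Cells with a common edge have different labels, so each of these two open sets is the complement of the closure of the other. This gives the convergence of $L_r(\omega)$ and of its complement.
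\end{proof}

\subsection{Constrictions. Proof of Statement 2) of Theorem \ref{t1}}

Let $m,k\geq0$, $m-k=r$ and $0<\eps<1$. Consider the square $|c_+-e_m|\leq\eps$, $|c_--e_k|\leq\eps$. By (\ref{P2}), uniformly on this square,
$$D=P_m+o(1),\qquad E=-Q_k+o(1).$$
By (\ref{P1}), for small $\omega$ we have $\pm D>0$ on the sides $c_+=e_m\pm\eps$ and $\mp E>0$ on the sides $c_-=e_k\pm\eps$. By (PM), the functions $D$ and $E$ have a common zero in the square. There $A$ is close to $1$, so this zero is a constriction of $L_r(\omega)$.

Conversely, let a sequence of constrictions of $L_r(\omega)$, $\omega\to0$, converge to $(c_+,c_-)$. Choose $m\geq0$ with $e_{m-1}<c_+\leq e_m$, and put $k=m-r$. Then $D=E=0$ along the sequence. By (\ref{P2}) we have $P_{m-1}\to\pi$, so $E=0$ gives $Q_k\to0$. By (\ref{P1}) this forces $c_-=e_k$, and in particular $k\geq0$. Then $Q_{k-1}\to\pi$ by (\ref{P2}), so $D=0$ gives $P_m\to0$. This forces $c_+=e_m$. Theorem \ref{t1} is proved.\qed

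\subsection{General self-intersections and folds. Proof of Theorem \ref{t2}}

\begin{lemma}\label{chart}
Assume (i) and (ii), and place $z$ at the origin. After a change $\theta\mapsto\theta+\kappa\tau$ it is a Riccati crossing of index $c_+(s_*)$. The same holds for $w$, with index $c_-(s_*)$, after the additional change $\theta\mapsto-\theta$.
\end{lemma}

\begin{proof}
The change $\theta\mapsto-\theta$ replaces $f$ by $-f(-\theta,\tau)$. It reverses the sign of $f_{\theta\theta}$ and preserves the expression defining $c_\pm$. So it suffices to treat $z$. With derivatives taken at $z$ for $(s,\omega)=(s_*,0)$, put
$$\alpha=\tfrac12f_{\theta\theta},\qquad\kappa=f_{\theta\tau}/f_{\theta\theta},\qquad b=\tfrac12\sqrt{f_{\theta\tau}^2-f_{\theta\theta}f_{\tau\tau}}.$$
The new right-hand side is $F=f_{s,\omega}(\theta-\kappa\tau,\tau)+\kappa\omega$. By Taylor's formula,
\begin{equation}\label{taylor}
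\alpha F=\alpha^2\theta^2-b^2\tau^2+bc_+(s_*)\,\omega+o(\theta^2+\tau^2+\omega)
\end{equation}
as $(\theta,\tau,s,\omega)\to(0,0,s_*,0)$. By (ii), the function $g(\theta)=f_*(\theta,0)$ is positive on $(0,2\pi)$. For $\omega=0$ and small $\tau\neq0$, the function $F(\cdot,\tau)$ is strictly convex in a fixed neighborhood of $0$, negative at $0$, and positive on the rest of the circle. This gives (a), with one $T$ for all $s$ near $s_*$.

Define $v$ by
$$-\frac1{v(\theta)}=\int_\pi^\theta\frac{dx}{g(x)}\quad\text{for }0<\theta<2\pi,\qquad v(0)=0.$$
As $\theta\to0$ on the circle from either side, $g\sim\alpha\theta^2$. Hence $v\sim\alpha\theta$ and $dv/d\theta=v^2/g\to\alpha$. So $v$ is a $C^1$ diffeomorphism onto $\rp^1$, and the equation becomes $\omega\,dv/d\tau=v^2F/g$.

Given $\eps>0$, formula (\ref{taylor}) yields $|R|\leq\eps(v^2+\tau^2+\omega)$ for $\theta$ in some neighborhood of $0$ and $(\tau,s,\omega)$ close to $(0,s_*,0)$. On the rest of the circle $|v|$ is bounded away from zero and $F/g\to1$ uniformly, which yields the same bound. This proves (b).
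\end{proof}

Let $s_*$ satisfy (iv). We write its lifted singular orbit as $\theta=\sigma(\tau)$. The function $\sigma$ jumps at the folds on the orbit, and $\sigma(\tau+2\pi)=\sigma(\tau)+2\pi d$.

\begin{lemma}\label{folds}
Lemma \ref{drift} holds for this function $\sigma$ on every segment $[\tau_1,\tau_2]$ that avoids the levels of $z$ and $w$ and whose ends are not levels of folds.
\end{lemma}

\begin{proof}
It suffices to pass one jump, at a time $t$, from a fold $\xi$ to a simple zero $\xi'$. Take a segment $J$ that contains $\xi$, $\xi'$ in its interior and contains no other zeros of $f_*(\cdot,t)$. This function keeps its sign across $\xi$ and decreases through $\xi'$. So it is positive at the left end of $J$ and negative at the right end. Hence for small $\eta>0$ the ends of $J$ are eventually a lower and an upper barrier on $[t-\eta,t+\eta]$, and $\sigma(t-\eta)$ lies in the interior of $J$.

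The fold is a strict local maximum of $\tau$ on the slow curve. So the only zero of $f_*(\cdot,t+\eta)$ in $J$ is $\sigma(t+\eta)$, and $J$ lies in its basin. Now apply Lemma \ref{drift} before $t-\eta$ and after $t+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\tau_z<\tau_w<\tau_z+2\pi$ be the levels of $z$ and $w$, and take $T$ small enough for both.

Step 1: independence of $s$. The set of parameters satisfying (iv) is closed, by compactness. Let $s_*$ belong to it. Then $f_*$ has a simple zero on each level other than $\tau_z$, $\tau_w$. Simple zeros persist, and (a) holds with one $T$ for all $s$ near $s_*$. So the set is also open, and it equals $U$.

Consider the solution starting on the singular orbit of $s_*$ at the time $\tau_z+T$. By Lemma \ref{folds}, at the time $\tau_w-T$ it is close to this orbit for all $(s,\omega)$ near $(s_*,0)$. By the same lemma it tends to the singular orbit of $s$, when $s$ is fixed near $s_*$ and $\omega\to0$. So the two lifted orbits arrive at the same lift of $w$. The same argument applies from $w$ to $z$. Hence $d$ is locally constant, and so constant.

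Step 2: the rotation number. Let $c_+(s_*)>e_{m-1}$ and $c_-(s_*)<e_k$, with $m,k\geq0$. Start a solution at the time $\tau_0=\tau_z-T$ from a point $q<\sigma(\tau_0)$ of the basin of $\sigma(\tau_0)$. Lemma \ref{chart} and the Main Lemma with $n=m-1$ give
$$\theta\geq\sigma+2\pi m-o(1)\quad\text{at the time }\tau_z+T.$$
Lemma \ref{folds} carries this inequality to the time $\tau_w-T$. There $\theta$ eventually exceeds a constant lying in the basin of $\sigma+2\pi m$. The Main Lemma with $n=k$, applied in the coordinate $-\theta$ to the solution starting from this constant, gives
$$\theta\geq\sigma+2\pi(m-k)-o(1)\quad\text{at the time }\tau_w+T.$$
Lemma \ref{folds} carries this to the time $\tau_0+2\pi$. So eventually $\theta(\tau_0+2\pi)>q+2\pi(d+m-k)$, whence $\rho\geq d+m-k$.

If $c_+(s_*)<e_m$ and $c_-(s_*)>e_{k-1}$, take $q>\sigma(\tau_0)$ and use $n=m$ at $z$ and $n=k-1$ at $w$. All inequalities are reversed, and $\rho\leq d+m-k$.

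Thus (\ref{rot}) holds for $\rho-d$. Since $\Sigma$ is continuous and open, taking preimages under $\Sigma$ commutes with taking closures. So the argument following (\ref{rot}) applies to the preimages of the cells and proves the convergence. It also shows that for small $\omega$ the set $\{\rho=d+r\}$ contains any given compact subset of the open set $\Sigma^{-1}(L_r^0)$. This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} A.~Alexandrov, {\it Duck hunting with quantum mechanics.} Preprint, arXiv:2608.00579.

\bibitem{bg} Yu.~Bibilo, A.~Glutsyuk, {\it On families of constrictions in model of overdamped Josephson junction and Painlev\'e 3 equation.} Nonlinearity {\bf 35} (2022), 5427--5480.

\bibitem{bkt} V.~M.~Buchstaber, O.~V.~Karpov, S.~I.~Tertychnyi, {\it Rotation number quantization effect.} Theoret. and Math. Phys. {\bf 162} (2010), 211--221.

\bibitem{bns} V.~F.~Butuzov, N.~N.~Nefedov, K.~R.~Schneider, {\it Singularly perturbed problems in case of exchange of stabilities.} J. Math. Sci. {\bf 121} (2004), 1973--2079.

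\bibitem{c} J.-L.~Callot, {\it Bifurcations du portrait de phase pour des \'equations diff\'erentielles lin\'eaires du second ordre ayant pour type l'\'equation d'Hermite.} Thesis, Strasbourg, 1981.

\bibitem{g} A.~Glutsyuk, {\it On phase-lock area parquet in a special slow-fast limit of model of Josephson junction.} Preprint, arXiv:2607.26158.

\bibitem{krs} V.~Kleptsyn, O.~Romaskevich, I.~Schurov, {\it Josephson effect and slow-fast systems.} arXiv:1305.6755.

\bibitem{kr} A.~Klimenko, O.~Romaskevich, {\it Asymptotic properties of Arnold tongues and Josephson effect.} Mosc. Math. J. {\bf 14} (2014), 367--384.

\bibitem{ku} W.~Kulpa, {\it The Poincar\'e--Miranda theorem.} Amer. Math. Monthly {\bf 104} (1997), 545--550.

\bibitem{mr} E.~F.~Mishchenko, N.~Kh.~Rozov, {\it Differential equations with small parameters and relaxation oscillations.} Plenum Press, 1980.

\bibitem{rp} M.~J.~Renne, D.~Polder, {\it Some analytical results for the resistively shunted Josephson junction.} Rev. Phys. Appl. {\bf 9} (1974), 25--28.

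\bibitem{sz} G.~Szeg\H{o}, {\it Orthogonal polynomials.} 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}
\end{document}
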